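\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\li}{\operatorname{li}}
\title{Permanent leads among composite numbers with restricted prime divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Let $N(x;q,a)$ count the integers up to $x$ all of whose prime divisors are $\equiv a\pmod q$, and let $C(x;q,a)$ count the composite ones. For the moduli 3 and 4, Moree proved that one class stays ahead of another for every $x$. He expected this to happen whenever the primes themselves lead for long enough. We prove his expectation for every modulus, with an effective threshold. We also show that every large modulus has classes with $C(x;q,a)\ge C(x;q,b)$ for every $x$. For almost all $q$ the proportion of such pairs tends to an absolute constant strictly between $0$ and $1/2$, whereas the corresponding proportion for $N$ tends to zero.
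\end{abstract}

\section{Introduction}
Chebyshev noticed that the primes $\equiv3\pmod4$ tend to outnumber those $\equiv1\pmod4$. Littlewood \cite{littlewood} showed that the lead nevertheless changes infinitely often. Rubinstein and Sarnak \cite{RS} proved that the same happens in every race between reduced residue classes, assuming the Generalized Riemann Hypothesis (GRH) and linear independence of the ordinates of the zeros.

Moree \cite{moree} found that the picture changes if one counts the integers generated by these primes. Let $N(x;q,a)$ be the number of $n\le x$ having only prime divisors $\equiv a\pmod q$. He proved that $N(x;4,3)\ge N(x;4,1)$ and $N(x;3,2)\ge N(x;3,1)$ for every $x$, together with two inequalities comparing these moduli. We call an inequality valid for every $x$ a {\it permanent lead}. His proofs need separate computations for each race. He expected a long lead among the primes always to produce a permanent lead, but saw little prospect of general results.

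Related later work concerns asymptotics. Dummit, Granville and Kisilevsky \cite{DGK} discovered a large bias among products of two primes, governed by $\sum\chi(p)/p$, and Meng \cite{meng} extended it to products of $k$ primes from prescribed classes. Sums of this kind govern our arguments too, but we need inequalities for every $x$, uniformly in the modulus.

Let $C(x;q,a)$ be the number of {\it composite} integers counted by $N(x;q,a)$. Our first result shows that permanent leads are not a peculiarity of small moduli.

\begin{Thm}\label{every}
Let $q$ be sufficiently large and put $J=(\log q)^{1/10}$. There are a set ${\cal A}$ of primes not dividing $q$, and a set ${\cal B}$ of reduced classes modulo $q$, such that
$$C(x;q,a)\ge C(x;q,b)\quad\hbox{for every $x$, every $a\in{\cal A}$ and every $b\in{\cal B}$}.$$
The set ${\cal A}$ contains every prime $a\le J$ not dividing $q$, and all but a proportion $O(1/J)$ of the primes up to $e^J$. The set ${\cal B}$ contains all but a proportion $O(1/J)$ of the reduced classes.
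\end{Thm}

Thus for every large odd $q$ the class 2 leads almost every other class for ever.

For almost all moduli we can say how frequent permanent leads are. Let $\kappa_r(q)$ be the proportion of $r$-tuples of reduced classes for which
$$C(x;q,a_1)\ge C(x;q,a_2)\ge\cdots\ge C(x;q,a_r)\quad\hbox{for every }x.$$
Let $\nu(q)$ be the proportion of pairs with $N(x;q,a)\ge N(x;q,b)$ for every $x$. Take independent Poisson processes ${\cal P}_1,{\cal P}_2,\dots$ of intensity one on $(0,\infty)$. Let $M_i(u)$ count the pairs of points $\alpha\le\beta$ of ${\cal P}_i$ with $\alpha\beta\le u$, and put
$$\kappa_r={\mathbb P}\big(M_1(u)\ge\cdots\ge M_r(u)\hbox{ for every }u>0\big).$$

\begin{Thm}\label{law}
As $q\to\infty$ through a suitable set of natural density one,
$$\kappa_r(q)\to\kappa_r\quad\hbox{for every }r\ge2,\qquad\hbox{and}\qquad\nu(q)\to0.$$
We have $\kappa_r>0$ for every $r$, and $\kappa_2<1/2$.
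\end{Thm}

So inequalities of Moree's type become rare as the modulus grows, but once the primes themselves are left out of the count, a positive proportion of all races are led by one side from start to finish. The proof also shows that a typical race among composite numbers has no change of lead beyond $x=O(\varphi(q)^2\log^2q)$.

Next we confirm Moree's expectation. For a set $P$ of primes, define $\pi(x;P)$, $N(x;P)$ and $C(x;P)$ in the obvious way.

\begin{Thm}\label{principle}
There is an effective absolute constant $c$ with the following property. Let $A$ and $B$ be the sets of primes in two different cosets of a subgroup of index $h$ in $({\mathbb Z}/q{\mathbb Z})^*$. If $\pi(x;A)\ge\pi(x;B)$ for $x\le c(h\log q)^{11}$, then $N(x;A)\ge N(x;B)$ and $C(x;A)\ge C(x;B)$ for every $x$.
\end{Thm}

Single classes correspond to $h=\varphi(q)$. For $h=2$ the threshold is a power of $\log q$, and it cannot be replaced by $o(\log q)$. Moree's races modulo 3 and 4 compare the inert and split primes of two quadratic fields, and they belong to an infinite family.

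\begin{Thm}\label{quadratic}
Let $A_d$ and $B_d$ be the sets of inert and split primes of ${\mathbb Q}(\sqrt d)$. The fundamental discriminants $d$ of either given sign for which $N(x;A_d)\ge N(x;B_d)$ for every $x$ have positive lower density. The same holds for the reverse inequality.
\end{Thm}

Theorems \ref{every}, \ref{principle} and \ref{quadratic} use GRH for Dirichlet $L$-functions, that is, $L(s,\chi)\ne0$ for $\Re s>1/2$. This was recently proved by Alp\"oge; a full written account is \cite[Theorem 1.1]{liu}. That work is very new, and the reader may prefer to regard these three theorems as conditional. Theorem \ref{law} does not use GRH.

Our results do not settle the Shanks--R\'enyi problem for the primes themselves. Nor can we show that infinitely many moduli have a permanent lead for $N$ between two single classes. That appears to require primes in a fixed class far below $q^2$.

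The main tool is an identity with non-negative weights (Section \ref{identity}), which replaces effective asymptotics for the two counting functions separately. It quickly gives Theorems \ref{principle} and \ref{quadratic} (Section \ref{long}). In Section \ref{random} we study the primes in a random progression, and in Section \ref{last} we locate the last change of lead. Theorems \ref{law} and \ref{every} are proved in the final two sections.

\section{Notation}
The letter $p$ denotes a prime, and $P(q,a)$ is the set of primes $\equiv a\pmod q$. We write
$$\varphi=\varphi(q),\qquad \ell=\varphi\log q,\qquad \lambda(y)=\frac{y}{\varphi\log y}.$$
Note that $\ell\gg q\log q/\log\log q$.

For a set $P$ of primes, put $\Pi_P(n)=1/m$ if $n=p^m$ with $p\in P$ and $m\ge1$, and $\Pi_P(n)=0$ otherwise. Let $\Pi(y;P)=\sum_{n\le y}\Pi_P(n)$ and $\vartheta(y;P)=\sum_{p\le y,\,p\in P}\log p$. Given two sets $A$ and $B$, put
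$$\Delta(y)=\pi(y;A)-\pi(y;B),\qquad D(y)=\Pi(y;A)-\Pi(y;B)=\sum_{m\ge1}\frac{\Delta(y^{1/m})}m,$$
$$T_P(x)=\sum_{n\le x}\Pi_P(n)D(x/n)\qquad(P=A,B).$$

If $P$ consists of the primes in a coset of index $h$ modulo $q$, then GRH gives \cite[Theorem 13.7]{MV}
\begin{equation}\label{grh}
\pi(y;P)=\li(y)/h+O(\sqrt y\log(qy))\qquad(y\ge2).
\end{equation}

\section{Relating the composite race to the prime race}\label{identity}
Products, powers and exponentials of arithmetic functions are taken with respect to Dirichlet convolution, as is customary for Beurling primes \cite{DZ}. For $0\le t\le1$ put
$$\Pi_t=t\Pi_A+(1-t)\Pi_B,\qquad g_t=\exp(\Pi_t),\qquad v_t=\sum_{j\ge0}\frac{\Pi_t^{*j}}{(j+1)!},$$
and $T_t=tT_A+(1-t)T_B$. The functions $g_t$ and $v_t$ are non-negative, and $g_t(1)=v_t(1)=1$.

\begin{Lem}\label{duhamel}
For $x\ge1$ we have
\begin{align}
N(x;A)-N(x;B)&=\int_0^1\sum_{n\le x}g_t(n)D(x/n)\,dt\label{id1}\\
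&=D(x)+\int_0^1\sum_{n\le x}v_t(n)T_t(x/n)\,dt.\label{id2}
\end{align}
Subtracting $\Delta(x)$ from either expression gives $C(x;A)-C(x;B)$.
\end{Lem}
{\it Proof}. By the Euler product, $g_1$ and $g_0$ are the characteristic functions of the integers generated by $A$ and $B$. Each $g_t(n)$ is a polynomial in $t$, and $\partial_tg_t=g_t*(\Pi_A-\Pi_B)$. Integrating and summing gives (\ref{id1}). For (\ref{id2}), note that $g_t$ is the sum of the convolution identity and $v_t*\Pi_t$. Finally $C=N-\pi-1$. \qed\\

The point is that $T_A$ and $T_B$ are averages of $D$. They can remain positive although $D$ changes sign.

\section{From a long lead to a permanent lead}\label{long}
\begin{Lem}\label{transfer}
There is an effective absolute constant $c_1$ with the following property. Let $h,M\ge1$, and let $A,B$ be disjoint sets of primes with
\begin{equation}\label{hyp}
|\pi(y;P)-\li(y)/h|\le My^{0.51}\qquad(y\ge2,\ P=A,B).
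\end{equation}
If $\Delta(y)\ge0$ for $y\le Y:=c_1(hM)^{11}$, then $N(x;A)\ge N(x;B)$ and $C(x;A)\ge C(x;B)$ for every $x$.
\end{Lem}
{\it Proof}. For $y\le Y$ we have $D(y)\ge\Delta(y)\ge0$, and so $T_P(y)\ge0$. By (\ref{id2}) the conclusion holds for $x\le Y$.

By (\ref{hyp}) we have $|D(y)|+|\Delta(y)|\ll My^{0.51}$, and the least prime $p_0$ of $A\cup B$ satisfies $p_0\ll(hM)^{2.1}$. For large $c_1$ it follows that $p_0\in A$ and that $D(y)\ge1$ on $[p_0,p_0+1)$.

Let $x>Y$. The terms of $T_P(x)$ with $n\ge x/Y$ are non-negative. Among them, the primes in $(x/(p_0+1),x/p_0]$ contribute at least
$$\frac{x}{2hp_0^2\log x}-2Mx^{0.51}.$$
By Chebyshev's estimate, the terms with $n<x/Y$ contribute
$$\ll Mx^{0.51}\sum_{n<x/Y}\frac{\Pi_P(n)}{n^{0.51}}\ll\frac{MxY^{-0.49}}{\log(2+x/Y)}\ll\frac{MxY^{-0.48}}{\log x}.$$
The last expression is also $\gg Mx^{0.51}$. Since $hMp_0^2\ll(hM)^{5.2}$ and $Y^{0.48}=c_1^{0.48}(hM)^{5.28}$, we obtain, for large $c_1$,
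$$T_P(x)\ge\frac{x}{4hp_0^2\log x}\ge|D(x)|+|\Delta(x)|.$$
In particular $T_t\ge0$ everywhere. Keeping only $n=1$ in (\ref{id2}) completes the proof. \qed\\

\noindent{\it Proof of Theorem} \ref{principle}. By (\ref{grh}), Lemma \ref{transfer} applies with $M\ll\log q$. \qed\\

\noindent Remark. For large $z$, Linnik's theorem supplies a fundamental discriminant $d\le e^{O(z)}$ for which 2 is inert, the odd primes up to $z$ ramify, and the primes in $(z,2z]$ split. The inert primes lead up to $z$, but $N(2z;A_d)<N(2z;B_d)$. Hence the threshold cannot be $o(\log q)$.\\

\noindent{\it Proof of Theorem} \ref{quadratic}. Let $K$ be a large constant and $W=8\prod_{2<p\le K}p$. Choose a class $d_0\pmod W$, with $d_0\equiv5\pmod8$, such that 2 is inert and the odd primes up to $K$ are alternately inert and split, beginning with 3 inert. Then $\Delta(y)\in\{1,2\}$ for $2\le y\le K$. Let $d$ be uniform among the integers of the given sign in this class with $|d|\le X$.

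For $P=A_d$ or $B_d$, defined through the Kronecker symbol, put
$$S(y)=\sum_{K<p\le y}\Big(1_P(p)-\frac12+\frac1{2p}\Big).$$
Each summand is a bounded function of $d\pmod p$ with mean zero. By the Chinese remainder theorem, for $y\le(\log X)^{100}$ and $X$ large,
$${\mathbb E}\,S(y)^{200}\ll y^{100}+Wy^{400}/X\ll y^{100}.$$
Thus $|S(y)|>M_0y^{0.51}$ has probability $\ll M_0^{-200}y^{-2}$. Summing over the integers $y$, we find an absolute $M_0$ such that, with probability at least $3/4$, this occurs for no such $y$ and neither $P$.

Also $d$ is squarefree, and hence fundamental, with probability at least $3/4$. For these $d$ and $y>(\log X)^{100}$, the error in (\ref{grh}) is $O(y^{0.51})$. So at least half of our $d$ are fundamental and satisfy (\ref{hyp}) with $h=2$ and an absolute $M$ {\it independent of $K$}. Take $K\ge c_1(2M)^{11}$ and apply Lemma \ref{transfer}. For the reverse inequality, take $d_0\equiv1\pmod8$ and interchange inert and split. \qed

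\section{Primes in a random progression}\label{random}
In this section $q$ is uniform in $(Q,2Q]$. Given $q$, the classes $a_1,a_2,\dots$ are independent and uniform among the reduced classes. For fixed $K$ and large $Q$,
\begin{equation}\label{small}
{\mathbb P}\big(P(q,a_1)\hbox{ has an element}\le\ell/K\big)\le{\mathbb E}\,\pi(\ell/K)/\varphi\ll1/K.
\end{equation}

We use Bienvenu's extension \cite[Theorem 1.3]{bienvenu} of the theorem of Green, Tao and Ziegler (see \cite{GT}), in the following form. Let $\psi_1,\dots,\psi_t$ be integral affine forms on ${\mathbb Z}^n$, with coefficients $O(\log Q)$ and pairwise non-proportional linear parts. Suppose that they are positive on a convex body $\Omega\subset[-2Q,2Q]^n$ of volume $\gg Q^n$. Suppose also that none of the numbers
$$\beta_p=(1-1/p)^{-t}p^{-n}\#\{{\bf m}\bmod p:\ p\nmid\psi_1({\bf m})\cdots\psi_t({\bf m})\}$$
vanishes. Then, uniformly in the forms,
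\begin{equation}\label{bien}
\sum_{{\bf m}\in\Omega\cap{\mathbb Z}^n}\prod_j\Lambda(\psi_j({\bf m}))=(1+o(1))\,{\rm vol}(\Omega)\prod_p\beta_p.
\end{equation}

The next lemma combines this with Gallagher's method \cite{gallagher}, and we claim no novelty for it. Leung \cite{leung} obtained a Poisson law for individual moduli from the Hardy--Littlewood conjecture.

\begin{Lem}\label{poisson}
For fixed $s$, the point processes $\{p/\ell:p\in P(q,a_i)\}$, $1\le i\le s$, converge jointly in distribution to ${\cal P}_1,\dots,{\cal P}_s$ as $Q\to\infty$.
\end{Lem}
{\it Proof}. Fix a large $w$, and put $W=\prod_{p\le w}p$ and $\rho=\prod_{p\mid(q,W)}(1-1/p)$. We have
$${\mathbb E}\Big(1-\frac{\varphi(q)}{\rho q}\Big)\le{\mathbb E}\sum_{p\mid q,\ p>w}\frac1p\ll\frac1w.$$
So, with an error that disappears as $w\to\infty$, we may replace $\ell$ by $\rho q\log Q$ and take $a_i$ uniform among the integers in $[1,q]$ coprime to $(q,W)$. Condition on the residues of $q,a_1,\dots,a_s$ modulo $W$.

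Fix indices $i_1,\dots,i_t\le s$, with $t<w$, and compact intervals $I_1,\dots,I_t$ in $(0,\infty)$. The corresponding factorial moment is a sum over vectors ${\bf k}$ for which the pairs $(i_j,k_j)$ are distinct. Here $k_j$ runs through $(\rho\log Q)I_j$, up to an error $O(1)$ at the endpoints. The summand is the probability that all the numbers $a_{i_j}+k_jq$ are prime.

This probability vanishes unless all these numbers are coprime to $W$. For each $j$, that condition holds for a proportion $\varphi(W)/(\rho W)$ of the classes $k_j\pmod W$. When it holds, write $q$ and the $a_i$ as their residues plus $W$ times new variables, and apply (\ref{bien}) with partial summation in $q$. The probability is
$$(1+o(1))\Big(\frac{W}{\varphi(W)\log Q}\Big)^t{\mathfrak S}({\bf k}),\qquad{\mathfrak S}({\bf k})=\prod_{p>w}\beta_p.$$

For $p>w$ we have $1-O_t(p^{-2})\le\beta_p\le(1-1/p)^{-t}$. Moreover $\beta_p=1+O_t(p^{-2})$ unless $p\mid k_j-k_{j'}$ for some $j\ne j'$ with $i_j=i_{j'}$. Put $f(n)=\prod_{p\mid n,\,p>w}(1-1/p)^{-t}$. On expanding into a divisor sum, we see that each fixed power of $f(k_j-k_{j'})$ has mean $1+O(1/w)+o(1)$, as ${\bf k}$ runs through a fixed class modulo $W$. By H\"older's inequality, so has ${\mathfrak S}({\bf k})$.

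The factorial moment is therefore $(1+O_t(1/w)+o(1))\prod_j|I_j|$. Let $w\to\infty$ slowly with $Q$ and apply the method of moments. \qed\\

For $K\ge2$, call $P=P(q,a)$ {\it $K$-regular} if it has no element $\le\ell/K$ and
\begin{equation}\label{regular}
\Big|\pi(y;P)-\frac{\li(y)}\varphi\Big|\le\frac{K\lambda(y)}{\log^3(2+y/\ell)}\qquad(y\ge\ell/K).
\end{equation}

\begin{Lem}\label{tight}
For every $\epsilon>0$ there is a $K$ such that, for large $Q$, the set $P(q,a_1)$ is $K$-regular with probability at least $1-\epsilon$.
\end{Lem}
{\it Proof}. Use (\ref{small}) and the boundedness of ${\mathbb E}\,q/\varphi(q)$ to choose $K_0$ such that, outside an event of probability $\epsilon/2$, we have $\varphi(q)\ge Q/K_0$ and $P(q,a_1)$ has no element $\le\ell/K_0$. Then $\ell\asymp_{K_0}Q\log Q$.

The Barban--Davenport--Halberstam theorem, in Gallagher's form \cite{sieve} and after partial summation, gives
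$$\sum_{q\le2Q}\sum_{\substack{a\bmod q\\(a,q)=1}}\Big(\pi(y;q,a)-\frac{\li(y)}{\varphi(q)}\Big)^2\ll\frac{Qy}{\log y}+\frac{y^2}{\log^{22}y}\qquad(y\ge Q).$$
Let $y=uQ\log Q$ with $u\ge e$. The mean square of $(\pi(y;q,a_1)-\li(y)/\varphi)/\lambda(y)$ is then
$$\ll Q(\log y)/y+\log^{-20}y\ll\log^{-20}u.$$
At $u_n=\exp(n^{1/5})$, this relative error exceeds $K_1\log^{-3}u_n$ in absolute value with probability $\ll K_1^{-2}n^{-14/5}$. For large $K_1$ the sum over $n\ge1$ is less than $\epsilon/2$.

Since $u_{n+1}/u_n=1+O(\log^{-4}u_n)$, monotonicity extends the estimate to all $u\ge e$, with a larger constant. Monotonicity and the absence of elements $\le\ell/K_0$ cover the smaller $y$, if $K$ is large in terms of $K_0$ and $K_1$. \qed

\section{The last change of lead}\label{last}
Let $A=P(q,a)$ and $B=P(q,b)$ be $K$-regular, with $q$ so large that $\ell/K>q$. Put $\sigma=\int_0^\infty\Delta(y)y^{-2}dy$. By (\ref{regular}), for $V\ge2$,
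\begin{equation}\label{tail}
\Big|\sigma-\int_0^{V\ell}\frac{\Delta(y)}{y^2}\,dy\Big|\le\frac{K}{\ell\log^2V}.
\end{equation}
We also have $\Pi(y;A\cup B)\ll K\lambda(y)$ for $y\ge\ell/K$, and $\Pi(y;A\cup B)=0$ for smaller $y$.

\begin{Lem}\label{lastchange}
Given $K$ and $\delta>0$, there is a $U$ such that the following holds for all large $q$. If $A$ and $B$ are $K$-regular and $\sigma\ge\delta/\ell$, then $C(x;A)>C(x;B)$ for every $x\ge U\ell^2$.
\end{Lem}
{\it Proof}. We first show that, for $P=A,B$,
\begin{equation}\label{Tlower}
T_P(x)\ge\frac{\delta\lambda(x)}{4\ell}\qquad(x\ge U\ell^2).
\end{equation}
If $n$ and $x/n$ exceed $q$, then $\lambda(x/n)\ll\lambda(x)(\log n)/n$. Summing this over the proper prime powers $n$ arising from $A\cup B$ gives
$$T_P(x)=\sum_{p\in P}\Delta(x/p)+O(K\lambda(x)q^{-3/2}).$$
The error is $o(\lambda(x)/\ell)$. Let $V$ be a large power of two, and split the sum according to whether $x/p<V\ell$.

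The part with $x/p<V\ell$ equals
$$\sum_{n<V\ell}\big(1_A(n)-1_B(n)\big)\Big(\pi\big(\tfrac xn;P\big)-\pi\big(\tfrac x{V\ell};P\big)\Big).$$
It has $O_{K,V}(1)$ non-zero terms, all with $n>\ell/K$. By (\ref{regular}) it is
$$\frac{x}{\varphi\log(x/\ell)}\Big(\int_0^{V\ell}\frac{\Delta(y)}{y^2}\,dy+O_{K,V}\Big(\frac1{\ell\log U}+\frac1{\ell\log q}\Big)\Big).$$
By (\ref{tail}) this is at least $\delta\lambda(x)/(2\ell)$, if we take first $V$, then $U$, and then $q$ large.

For the other part, group the primes by $2^j\ell\le x/p<2^{j+1}\ell$, where $2^j\ge V$. Put $z=x/(2^j\ell)$. The group is empty unless $z\ge\ell/K$, and then it contributes
$$\ll\frac{K\lambda(2^j\ell)}{j^3}\,K\lambda(z)=\frac{K^2x}{j^3\varphi^2\log(2^j\ell)\log z}\ll\frac{K^2\lambda(x)}{j^3\ell}.$$
Here we used that both logarithms exceed $\log q$ and that their sum is $\log x$. Summing over $j$ gives $O(K^2\lambda(x)/(\ell\log^2V))$. This proves (\ref{Tlower}) for large $V$.

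Now put $x_1=U\ell^2$ and let $x\ge x_1$. We have $T_t(y)=0$ for $y<\ell^2/K^2$, and $T_t(y)=O_{K,U}(1)$ for $y<x_1$. With $z=K^2x/\ell^2$, it follows that
\begin{equation}\label{split}
\sum_{n\le x}v_t(n)T_t(x/n)\ge\frac\delta{4\ell}\sum_{n\le x/x_1}v_t(n)\lambda(x/n)-O_{K,U}\Big(\sum_{1<n\le z}v_t(n)\Big).
\end{equation}
The series defining $v_t$ shows that $v_t(n)\le(v_t*\Pi_t)(n)$ for $n>1$. Hence
$$\sum_{1<n\le z}v_t(n)\ll K\sum_{n\le Kz/\ell}v_t(n)\lambda(z/n)\ll\frac{K^3}{\ell^2}\sum_{n\le x/x_1}v_t(n)\lambda(x/n).$$
In the last step we used $Kz/\ell\le x/x_1$, and $x/n\le(z/n)^3$ for $n\le Kz/\ell$. For large $q$ the right side of (\ref{split}) is therefore at least $\delta\lambda(x)/(8\ell)$.

Finally,
$$|D(x)-\Delta(x)|\ll K\lambda(x^{1/2})+K\lambda(x^{1/3})\log x\ll\big(KU^{-1/2}+o(1)\big)\lambda(x)/\ell.$$
For large $U$ the result follows from Lemma \ref{duhamel}. \qed

\section{The proof of Theorem \ref{law}}
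\begin{Lem}\label{positive}
We have $\kappa_r>0$ for every $r\ge2$, and $\kappa_2<1/2$.
\end{Lem}
{\it Proof}. Let $n_i(u)$ count the points of ${\cal P}_i$ in $(1,u]$. Define $M_i'$ like $M_i$, but using only points exceeding 1. Almost surely $n_i(u)=u+O(u^{3/4})$ for $u\ge1$. Summing $n_i(u/\gamma)$ over the points $\gamma\in(1,u]$ gives $M_i'(u)=\frac12u\log u+O(u)$.

So for some $K\ge1$ the following hold with positive probability, for all $i,j\le r$:
$$n_i(u)\le Ku,\quad|M_i'(u)-M_j'(u)|\le Ku\quad(u>0),\qquad n_i(u)\ge u/2\quad(u\ge K).$$
Independently, with positive probability, each ${\cal P}_i$ has exactly one point $\alpha_i$ in $(0,1]$, and $\alpha_i\le\alpha_{i+1}/(4K)$ for $i<r$. Then
$$M_i(u)=1_{u\ge\alpha_i^2}+n_i(u/\alpha_i)+M_i'(u).$$
For $u\le\alpha_{i+1}$ the last two terms of $M_{i+1}(u)$ vanish. For $u>\alpha_{i+1}$ we have
$$n_i(u/\alpha_i)\ge2Ku/\alpha_{i+1}\ge n_{i+1}(u/\alpha_{i+1})+Ku.$$
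In both cases $M_i(u)\ge M_{i+1}(u)$. Thus $\kappa_r>0$.

The events $M_1\ge M_2$ and $M_2\ge M_1$ have equal probability and are almost surely disjoint. Both fail if the only points in $(0,2]$ are one point of ${\cal P}_1$ in $(1,1.1)$ and two points of ${\cal P}_2$ in $(1.2,1.3)$. Thus $\kappa_2<1/2$. \qed\\

\noindent{\it Proof of Theorem} \ref{law}. We use the probability space of Section \ref{random}. Fix $\epsilon>0$ and choose $K$ by Lemma \ref{tight}.

First we show that $\sigma$ is rarely small. Let $A=P(q,a_1)$ and $B=P(q,a_2)$. By Lemma \ref{poisson} and (\ref{small}), $\ell\int_0^{V\ell}\Delta(y)y^{-2}dy$ converges in distribution to
$$S_V=\sum_{\alpha\in{\cal P}_1,\ \alpha\le V}\Big(\frac1\alpha-\frac1V\Big)-\sum_{\beta\in{\cal P}_2,\ \beta\le V}\Big(\frac1\beta-\frac1V\Big).$$
Given their number, the points of ${\cal P}_1$ in $(0,V_0]$ are independent and uniform. The reciprocal of such a point has density at most $V_0$. Hence, for $V\ge V_0$,
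$${\mathbb P}(|S_V|\le2\delta)\le e^{-V_0}+4\delta V_0.$$
Choose $V_0$ and then $\delta$ to make this less than $\epsilon$. Then choose $V\ge V_0$ with $K/\log^2V\le\delta$.

By (\ref{tail}), outside an event of probability $O_r(\epsilon)$, all $r$ classes are $K$-regular and every pair of them has $|\sigma|\ge\delta/\ell$. By Lemma \ref{lastchange}, their counts $C(x;q,a_i)$ are then in one fixed strict order for all $x\ge U\ell^2$, where $U$ depends only on $K$ and $\delta$.

Let $E$ be the event that $C(x;q,a_1)\ge\cdots\ge C(x;q,a_r)$ for every $x$. Let $E_U$ be the event that this holds for $x\le U\ell^2$. We have shown that
$$\lim_{U\to\infty}\limsup_{Q\to\infty}{\mathbb P}(E_U\setminus E)=0.$$

If a class has no prime $\le\ell/K$, then for large $q$ its composite numbers up to $U\ell^2$ are products of exactly two primes, each at most $KU\ell$. In the Poisson model, there are almost surely only finitely many products up to $U$, and they are distinct and different from $U$. So Lemma \ref{poisson} and (\ref{small}) give
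$${\mathbb P}(E_U)\to{\mathbb P}\big(M_1(u)\ge\cdots\ge M_r(u)\hbox{ for }u\le U\big).$$
Letting $U\to\infty$, we obtain ${\mathbb E}\,\kappa_r(q)={\mathbb P}(E)\to\kappa_r$.

The same argument, applied to the two tuples $(a_1,\dots,a_r)$ and $(a_{r+1},\dots,a_{2r})$, gives ${\mathbb E}\,\kappa_r(q)^2\to\kappa_r^2$. Thus $\kappa_r(q)\to\kappa_r$ in probability.

For fixed $V$, with probability $1-o(1)$, neither $A$ nor $B$ generates a composite number up to $V\ell$. In that range $N(x;A)-N(x;B)=\Delta(x)$. By Lemma \ref{poisson}, $\limsup{\mathbb E}\,\nu(q)$ is at most the probability that a continuous-time simple random walk stays non-negative up to time $V$. This tends to zero as $V\to\infty$, so $\nu(q)\to0$ in probability.

A diagonal argument over $r$ and the dyadic ranges of $q$ now gives a single set of density one on which all these limits hold. Lemma \ref{positive} completes the proof. \qed

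\section{The proof of Theorem \ref{every}}
GRH supplies primes in a given class only from about $\ell^2$ onwards. This is also where a typical class produces its first composite numbers. The powers of $a$ provide a head start that is just long enough to bridge the gap. Put $x_1=\ell^2J^2$.\\

\noindent{\it The choice of ${\cal A}$}. Under GRH we have $\sum_\rho|\rho(\rho+1)|^{-1}\ll\log q$, where the sum is over the non-trivial zeros of $L(s,\chi)$. The explicit formula therefore gives, for every $\chi\pmod q$ and $y\ge q$,
$$\sum_{p\le y}\chi(p)\Big(1-\frac py\Big)\log p=1_{\chi=\chi_0}\frac y2+O(\sqrt y\log q).$$
By orthogonality and Chebyshev's inequality, at most $O(\ell^2/y)$ reduced classes have $\vartheta(y;P(q,a))<y/(4\varphi)$.

Let ${\cal A}$ consist of the primes $a\le e^J$, $a\nmid q$, such that
$$\vartheta(y;P(q,a))\ge y/(8\varphi)\quad\hbox{for every }y\ge x_1/a.$$
For $Z\le e^J$, apply the preceding bound at $y=2^jx_1/Z$ for $j\ge0$. It shows that only $O(Z/J^2)$ primes $a\le Z$ coprime to $q$ are missing from ${\cal A}$. The choices $Z=J$ and $Z=e^J$ give the stated properties of ${\cal A}$, since $q$ has $O(\log q)$ prime divisors.\\

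\noindent{\it The choice of ${\cal B}$}. Let ${\cal B}$ consist of the reduced classes with no prime $\le\ell/J$ and at most $J^4$ primes $\le\ell J^3$. Counting all primes up to these limits shows that only a proportion $O(1/J)$ of the classes are excluded.

Fix $a\in{\cal A}$ and $b\in{\cal B}$, and put $A=P(q,a)\setminus\{a\}$ and $B=P(q,b)$. All elements of $A\cup B$ exceed $q$.\\

\noindent{\it The range $x\le x_1$}. Here a composite number generated by $B$ is a product of two primes below $\ell J^3$. So $C(x;B)\le J^8$, and $C(x;B)=0$ for $x\le q$. For $x>q$ the powers of $a$ give
$$C(x;q,a)\ge\frac{\log q}{\log a}-2\ge J^9-2>J^8.$$

\noindent{\it The range $x>x_1$}. Counting the multiples of $a$ separately, we have
\begin{equation}\label{boost}
C(x;q,a)\ge C(x;A)+N(x/a;A)-1.
\end{equation}
For $P=A,B$ we have $\pi(y;P)\le y/q$, as well as (\ref{grh}) with $h=\varphi$. Use the first estimate up to $q^4$ and the second beyond it. For $y\ge q$ this gives
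\begin{equation}\label{crude}
\sum_{n\le y}\Pi_P(n)\log n\ll\frac{y\log q}\varphi,\qquad\sum_{n\le y}\frac{\Pi_P(n)}n=\frac{\log\log y}\varphi+O(q^{-1/2}).
\end{equation}
The geometric mean of the two estimates gives $D(y)\ll q^{-1/2}y^{4/5}$.

As in \cite[\S2]{moree}, we use the identity $g_t\log=g_t*(\Pi_t\log)$. With (\ref{crude}) it yields, for $z\ge q$,
$$\sum_{n\le z}g_t(n)\log n\ll\frac{z\log q}\varphi\sum_{m\le z}\frac{g_t(m)}m\ll\frac{z\log q}\varphi(\log z)^{1/\varphi}.$$
In (\ref{id1}), split the terms with $n>1$ into the ranges $2^j\le x/n<2^{j+1}$. Only $n>q$ occur, so these terms contribute
$$\ll\frac{x(\log q)(\log x)^{1/\varphi}}{q^{1/2}\varphi}\sum_{2^j<x/q}\frac{2^{-j/5}}{\log(x/2^j)}\ll\frac{\log q}{q^{1/2}}\lambda(x)(\log x)^{1/\varphi}.$$
Also $D(x)-\Delta(x)\ll\sqrt x/q$. Hence
\begin{equation}\label{upper}
|C(x;A)-C(x;B)|\ll q^{-1/3}\lambda(x)(\log x)^{1/\varphi}.
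\end{equation}

For the lower bound, note that $\vartheta(y;A)\ge y/(10\varphi)$ for $y\ge x_1/a$. With $w=x/x_1$, the same identity gives
$$N(x/a;A)\log x\ge\sum_{m\le w}g_1(m)\,\vartheta\Big(\frac x{am};A\Big)\ge\frac{x}{10a\varphi}\sum_{m\le w}\frac{g_1(m)}m.$$
We claim that the last sum is $\gg(\log x)^{1/\varphi}$. If $\log\log x\le\varphi$, the term $m=1$ suffices.

Otherwise $w\ge\sqrt x$. Give each integer $m$ generated by $A\cap[1,w]$ a probability proportional to $1/m$. By (\ref{crude}), the mean of $\log m$ is
$$\sum_{p\in A,\ p\le w}\frac{\log p}{p-1}\le\frac12\log w.$$
So $m\le w$ with probability at least $1/2$, and
$$\sum_{m\le w}\frac{g_1(m)}m\ge\frac12\prod_{p\in A,\ p\le w}\Big(1-\frac1p\Big)^{-1}\gg(\log x)^{1/\varphi}.$$
This proves the claim. Thus
$$N(x/a;A)\gg a^{-1}\lambda(x)(\log x)^{1/\varphi}.$$
Since $a\le e^J=q^{o(1)}$ and $\lambda(x)\gg q$, this exceeds the bound (\ref{upper}) by more than 1 when $q$ is large. By (\ref{boost}), $C(x;q,a)\ge C(x;q,b)$. \qed

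\end{document}
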